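\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Stability of higher-order vortex solitons in nonlocal nonlinear media:\\ singular versus smooth response}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the profile of the nonlocal response decides which two-dimensional vortex solitons can be stable. For thermal media and for dipolar condensates without contact repulsion, every least-energy vortex whose charge exceeds an absolute constant is linearly unstable, whatever its power. For the Gaussian response, and for any response with a generic smooth maximum, we find a universal stability law at high power. Single-ring vortices of every charge $m$ are spectrally stable. A soliton with $n\ge1$ radial nodes is spectrally stable if $m>2n+1+\sqrt{8n(n+1)}$ and unstable if the opposite strict inequality holds. In the latter case the growth rate tends to an explicit nonzero constant, so that a smooth and arbitrarily strong nonlocality does not stabilize all higher-order solitons.
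\end{abstract}

\maketitle

\section{Introduction}

A vortex soliton is a self-trapped beam whose phase winds $m$ times around a dark core. In a local Kerr medium its bright ring breaks into filaments. When the refractive index responds to the intensity in a whole neighborhood, as it does in thermal media, liquid crystals and dipolar Bose-Einstein condensates (BECs), this breakup can be suppressed \cite{Briedis05,Yakimenko05}.

Skupin, Bang, Edmundson and Krolikowski \cite{Skupin06} showed by simulations that the outcome depends strongly on the shape of the response function, and they proposed an explanation based on an idea of Briedis \emph{et al.} \cite{Briedis05}. At high power a smooth response acts as a linear waveguide \cite{Snyder97}, so its higher-order solitons should become stable. The thermal and dipolar responses are singular at the origin and have no such limit, so their solitons of high order may stay unstable.

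Later studies of this question have been mainly numerical. For the Gaussian response, stabilization was found for charges up to five \cite{Yakimenko06}. Solitons with radial nodes were reported to propagate robustly \cite{Briedis05,Yakimenko06}, but also to change shape \cite{Buccoliero07}, and Maucher \emph{et al.} \cite{Maucher13} found a quadrupolar instability of the one-node soliton with $m=0$ at all powers they examined. For thermal and liquid-crystal media, Kartashov, Vysloukh and Torner \cite{Kartashov07,Kartashov09} found stable vortices only for $m\le2$. The closest rigorous result is that of Mizumachi \cite{Mizumachi07}, who proved the instability of vortices of large charge for \emph{local} power nonlinearities. Dmitriev \emph{et al.} \cite{Dmitriev21} treated three-dimensional rotating Bose stars by an energy argument and a formal thin-ring expansion. To our knowledge, neither half of the explanation in Ref.~\cite{Skupin06} has been proved, and no stability criterion for general charge and number of nodes is known.

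Here we treat both halves analytically for solitons with circularly symmetric intensity. For singular responses we prove that the charge of a stable least-energy vortex is bounded, uniformly in the power and in the response. For smooth responses we derive an explicit stability law, which confirms the expectation of Ref.~\cite{Skupin06} for single rings and disproves it for infinitely many other solitons.

Section~\ref{sec_model} sets up the models and the stability problem. Sections~\ref{sec_singular} and \ref{sec_smooth} treat singular and smooth responses, respectively. Section~\ref{sec_discussion} compares the two mechanisms and states the limits of our results. A kernel estimate and the existence of the solitons are proved in the appendices.

\section{\label{sec_model}Model Equations}

We use the dimensionless equation of Ref.~\cite{Skupin06},
\begin{equation}
\label{NLS}
i\partial_z\psi+\Delta\psi+\theta\psi=0,
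\end{equation}
with conserved power $P=\int|\psi|^2d^2\vec r$, and two classes of response $\theta$.

The \emph{singular} class is
\begin{equation}
\label{singular}
\theta=\alpha|\psi|^2+\int_0^\infty(s^2-\Delta)^{-1}|\psi|^2\,d\mu(s),
\end{equation}
where $\alpha\ge0$ and $\mu$ is a nonnegative measure with $\int(1+s^{-2})d\mu<\infty$. The kernel of $(s^2-\Delta)^{-1}$ is $\mathfrak K_0(sr)/2\pi$; we write $\mathfrak I_k,\mathfrak K_k$ for the modified Bessel functions. The thermal model $\theta-\Delta\theta=|\psi|^2$ has $\alpha=0$ and a unit mass at $s=1$. The dipolar BEC model \cite{Pedri05,Skupin06} with $\alpha\ge0$ also belongs to this class, because the Fourier multiplier of its nonlocal part is
\begin{equation}
1-\sqrt\pi\,\xi e^{\xi^2}\mathrm{erfc}(\xi)=\frac{2}{\sqrt\pi}\int_0^\infty\frac{s^2e^{-s^2}}{s^2+\xi^2}\,ds .
\end{equation}

The \emph{smooth} class is
\begin{equation}
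\label{smooth}
\theta=\int F(|\vec r-\vec r\,'|^2)\,|\psi(\vec r\,')|^2d^2\vec r\,',
\end{equation}
where $F\in C^3[0,\infty)$ tends to zero at infinity, $F(0)>0$, $F(t)<F(0)$ for $t>0$, $F'(0)<0$ and $F''(0)\neq0$. The Gaussian model is $F(t)=e^{-t/2}/2\pi$.

For radial functions let $\langle f_1,f_2\rangle=\int_0^\infty\bar f_1f_2\,r\,dr$, with norm $\|\cdot\|$, and let $h_j=-\partial_r^2-r^{-1}\partial_r+j^2/r^2$. An intensity $\sigma(r)e^{ik\phi}$ produces a response $(G_k\sigma)e^{ik\phi}$, which defines the real symmetric operator $G_k$. A soliton $\psi=U(r)e^{im\phi+i\lambda z}$, with $U$ real and $m\ge0$, satisfies
\begin{equation}
H_mU=0,\qquad H_j=h_j+\lambda-\theta,\qquad\theta=G_0\rho,\qquad\rho=U^2 .
\end{equation}
Replacing $U$ by $U+ue^{ik\phi-i\omega z}+\bar ve^{-ik\phi+i\bar\omega z}$, $k=0,1,2,\dots$, and linearizing gives
\begin{equation}
\label{BdG}
\omega u=H_{m+k}u-UG_k[U(u+v)],\qquad
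-\omega v=H_{m-k}v-UG_k[U(u+v)] .
\end{equation}
We call the soliton \emph{unstable} if Eq.~(\ref{BdG}) has a square-integrable solution with $\mathrm{Im}\,\omega>0$ for some $k$, and \emph{spectrally stable} if the spectrum is real for every $k$.

\section{\label{sec_singular}Vortices in thermal media and dipolar condensates}

For the response (\ref{singular}) we have $G_k=\alpha+\int(h_k+s^2)^{-1}d\mu$. Hence $0\le G_k\le G_0$ as operators. The kernel of $G_k$ is also pointwise nonnegative, since that of $(h_k+s^2)^{-1}$ is $\mathfrak I_k(sr_<)\mathfrak K_k(sr_>)$. We write $[\sigma]_k^2=\langle\sigma,G_k\sigma\rangle$. Up to a factor $2\pi$, the energy of a field $f(r)e^{im\phi}$ with $m\ge1$ is
\begin{equation}
E(f)=\langle f,h_mf\rangle-\tfrac12\big[|f|^2\big]_0^2,\qquad
f\in\mathcal V=\{f:\ \|f\|+\|f'\|+\|f/r\|<\infty\}.
\end{equation}
A \emph{least-energy vortex} is a minimizer $U$ of $E$ at fixed power. It can be taken positive for $r>0$. For $\alpha=0$ it exists for every $m\ge1$ and all sufficiently large $P$ (Appendix~\ref{app_exist}). Its mean angular velocity is $\Omega=2m\|U/r\|^2/\|U\|^2$.

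\medskip
\noindent\textbf{Theorem 1.} \emph{There is an integer $K$, independent of $\alpha$, $\mu$, $m$ and $P$, with the following property. For any response (\ref{singular}), any least-energy vortex of charge $m$, and any integer $k$ with $K\le k\le\sqrt m/K$, Eq.~(\ref{BdG}) has an eigenvalue with}
\begin{equation}
\label{rate1}
\mathrm{Im}\,\omega\ge\sqrt k\,\Omega/K .
\end{equation}
\emph{In particular, all least-energy vortices with $m\ge K^4$ are unstable, at every power.}
\medskip

As in Ref.~\cite{Mizumachi07}, the mechanism is the transverse instability \cite{Zakharov74} of a thin ring. Here, however, the ring has no single limiting profile as $P$ and $\mu$ vary, so we draw all estimates from the minimizing property.

Rescaling amplitudes or lengths preserves the class (\ref{singular}) and the ratio $\omega/\Omega$. We may therefore assume $\|U\|=1$. In this section $c,C>0$ are absolute constants, independent of $K$. We take $K\ge20$ so large that $1/k$, $k^2/m$ and $k^3/m^2$ are as small as needed. We abbreviate
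\begin{equation}
H=H_m,\quad A=H+\frac{k^2}{r^2},\quad W=2UG_kU,\quad L=A-W,\quad T=\langle U,h_mU\rangle,\quad g=[\rho]_k^2 .
\end{equation}

\emph{Step 1: consequences of minimality.}
For $\|f\|=1$, the relation $HU=0$ gives $E(f)-E(U)=\langle f,Hf\rangle-\frac12[|f|^2-\rho]_0^2$. Therefore
\begin{equation}
\label{min}
\big[|f|^2-\rho\big]_0^2\le2\langle f,Hf\rangle\qquad(\|f\|=1).
\end{equation}
In particular $H\ge0$. Take $f=(U+ta)/\|U+ta\|$ with real $a\perp U$ and let $t\to0$. This gives $2[Ua]_0^2\le\langle a,Ha\rangle$. Since $G_k\le G_0$ and the operators are real,
\begin{equation}
\label{morse}
\langle a,La\rangle\ge k^2\|a/r\|^2\qquad\text{for all }a\perp U .
\end{equation}

Next we use the dilations $f_t(r)=t^{-1/2}f(r/\sqrt t)$. With $\sigma=|f|^2$,
\[
\big[|f_t|^2\big]_0^2=\frac\alpha t\|\sigma\|^2+\int\langle\sigma,(h_0+ts^2)^{-1}\sigma\rangle\,d\mu .
\]
This is convex in $t$. Its derivative at $t=1$ is $-Q(\sigma)$, where
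\begin{equation}
Q(\sigma)=\alpha\|\sigma\|^2+\int s^2\|(h_0+s^2)^{-1}\sigma\|^2d\mu\le[\sigma]_0^2 .
\end{equation}
Stationarity of $E(U_t)$ yields $Q(\rho)=2T$. For $\|f\|=1$, convexity and minimality give
\[
\tfrac12\langle f,h_mf\rangle-\tfrac12Q(\sigma)\le E(f)-E(f_2)\le E(f)-E(U)\le\langle f,Hf\rangle .
\]
By Eq.~(\ref{min}), $Q(\sigma)\le2Q(\rho)+2Q(\sigma-\rho)\le4T+4\langle f,Hf\rangle$. Thus
\begin{equation}
\label{kinetic}
m^2/r^2\le h_m\le6H+4T .
\end{equation}

Finally, put $\|f\|_+^2=\langle f,Af\rangle$. Since $U>0$ and $HU=0$, we have $\|f\|_+^2=\|f'-fU'/U\|^2+k^2\|f/r\|^2$. For a real function $\chi$ with $|\chi|\le1$ and $|\chi'|\le k/r$, it follows that
\begin{equation}
\label{cut}
\|\chi f\|_+\le2\|f\|_+,\qquad
\|\chi f\|_+^2=\mathrm{Re}\langle\chi^2f,Af\rangle+\|\chi'f\|^2 .
\end{equation}

\emph{Step 2: the ring is thin.}
Define a norm by $\mathcal N(\sigma)^2=[\sigma]_k^2+Q(\sigma)/k\le2[\sigma]_0^2$. Appendix~\ref{app_kernel} proves the following two estimates for any $\sigma\ge0$ that vanishes for $r>r_1$:
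\begin{align}
[\sigma-\tilde\sigma]_0&\ge c\,\mathcal N(\sigma)&&\text{if $\tilde\sigma$ vanishes for }r<e^{1/k}r_1,\label{kerA}\\
[\sigma]_k&\ge c\,\mathcal N(\sigma)&&\text{if $\sigma$ also vanishes for }r<e^{-8/k}r_1.\label{kerB}
\end{align}
Let $\Lambda=\mathcal N(\rho)^2=g+2T/k$. Call a normalized $f$ \emph{low} if $\langle f,Hf\rangle\le\kappa\Lambda$. If $f$ and $\tilde f$ are both low, Eq.~(\ref{min}) gives
\[
\big[|f|^2-|\tilde f|^2\big]_0\le2\sqrt{2\kappa\Lambda},\qquad
\mathcal N(|f|^2)\ge(1-2\sqrt\kappa)\sqrt\Lambda .
\]
We fix a small absolute $\kappa>0$. By Eq.~(\ref{kerA}), it is then impossible that $f$ is supported in $r\le r_1$ and $\tilde f$ in $r\ge e^{1/k}r_1$.

Let $R$ be the infimum of those $r_1$ for which a low function is supported in $r\le r_1$. It is finite, because $U$ can be truncated at a large radius. It is positive by Eq.~(\ref{kinetic}). We rescale lengths so that $R=1$. Let $\mathcal D_j$ be the annulus $|\ln r|\le j/k$. Let $\chi_j$ equal $0$ on $\mathcal D_j$, equal $1$ outside $\mathcal D_{j+1}$, and be linear in $\ln r$ in between.

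Neither component of the complement of $\mathcal D_2$ supports a low function. Since $H$ is a local operator, $\langle f,Hf\rangle\ge\kappa\Lambda\|f\|^2$ whenever $f$ vanishes on $\mathcal D_2$. For such $f$, Eq.~(\ref{kinetic}) and $T\le k\Lambda/2$ also give $m^2\|f/r\|^2\le Ck\langle f,Hf\rangle$. Applying both bounds to $\chi_2f$, we obtain
\begin{equation}
\label{loc}
\int_{r\notin\mathcal D_3}\Big(\Lambda+\frac{m^2}{kr^2}\Big)|f|^2r\,dr\le C\|f\|_+^2\qquad\text{for all }f\in\mathcal V .
\end{equation}

Take $f=U$, for which $\|U\|_+=k\|U/r\|$. The second term in Eq.~(\ref{loc}) gives $\|U/r\|^2\le C+Ck^3m^{-2}\|U/r\|^2$, so $\|U/r\|\le C$. Since $\Lambda\ge2m^2\|U/r\|^2/k$, the first term shows that at most a fraction $Ck^3/m^2$ of the power lies outside $\mathcal D_3$. Hence $\|U/r\|\ge c$ and $\Lambda\ge cm^2/k$.

Now let $f$ be the function $(1-\chi_3)U$, normalized. It is supported in $\mathcal D_4$, and $[f^2-\rho]_0\le Ck$ by Eqs.~(\ref{min}) and (\ref{cut}). Applying Eq.~(\ref{kerB}) to $f^2$ gives $\sqrt\Lambda-Ck\le C(\sqrt g+Ck)$. Because $k^2/\Lambda$ is small, we conclude that
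\begin{equation}
\label{gbound}
\Lambda\ge g\ge c\Lambda\ge cm^2/k,\qquad\|U\|_+\le Ck,\qquad\Omega\le Cm .
\end{equation}
In particular, $k^2/g$ is small. Equation~(\ref{loc}) and $A\ge k^2/r^2$ also imply $A\ge ck^2$. By Eq.~(\ref{kinetic}), $\|\cdot\|_+$ is then a complete norm on $\mathcal V$. We denote the dual norm by $\|f\|_-=\langle f,A^{-1}f\rangle^{1/2}$.

\emph{Step 3: bounds on the interaction.}
By Eq.~(\ref{min}) and homogeneity,
\[
\big[|f|^2\big]_k\le\sqrt g\,\|f\|^2+\sqrt2\,\|f\|\,\|f\|_+ .
\]
Since the kernel of $G_k$ is nonnegative and symmetric,
\[
[f\tilde f]_k^2\le\langle|f|^2,G_k|\tilde f|^2\rangle\le\big[|f|^2\big]_k\big[|\tilde f|^2\big]_k .
\]
With $\tilde f=U$ these give $\langle f,Wf\rangle\le2g\|f\|^2+2\sqrt{2g}\,\|f\|\|f\|_+$. Therefore
\begin{equation}
\label{Wbound}
W\le\tfrac12A+6g,\qquad\text{or equivalently}\qquad W\le L+12g .
\end{equation}
If $f$ vanishes on $\mathcal D_2$, then $\|f\|\le Cg^{-1/2}\|f\|_+$, and so $[|f|^2]_k\le Cg^{-1/2}\|f\|_+^2$. If $f$ vanishes on $\mathcal D_3$, then $Uf=(\chi_2U)f$, and we may take $\tilde f=\chi_2U$. Together with Eq.~(\ref{loc}), this gives
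\begin{equation}
\label{remote}
\langle f,Wf\rangle\le\frac{Ck^2}{g}\|f\|_+^2,\qquad\|f\|_-\le\frac Cg\|f\|_+\qquad(f=0\text{ on }\mathcal D_3).
\end{equation}

\emph{Step 4: the growth rate without shear.}
Put $a=u+v$, $b=u-v$ and $\delta=2mk(r^{-2}-1)$. Equation~(\ref{BdG}) becomes
\begin{equation}
\label{ab}
(\omega-2mk-\delta)a=Ab,\qquad(\omega-2mk-\delta)b=La .
\end{equation}
The term $\delta$ describes the shear, that is, the differential rotation of the vortex. Without it the growth rate would be $\gamma$, where
\[
\gamma^2=\sup_{a\ne0}\frac{-\langle a,La\rangle}{\|a\|_-^2}.
\]
The trial function $U$ has $\langle U,LU\rangle=\|U\|_+^2-2g\le-g$ and $\|U\|_-\le C/k$. On the other hand, Eq.~(\ref{Wbound}) gives
\begin{equation}
\label{garding}
-\langle a,La\rangle\le6g\|a\|_+\|a\|_--\tfrac12\|a\|_+^2\le18g^2\|a\|_-^2 .
\end{equation}
Hence
\begin{equation}
\label{gamma}
ck^2g\le\gamma^2\le18g^2,\qquad\gamma\ge c\sqrt k\,m .
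\end{equation}
We introduce the Hilbert norm
\begin{equation}
\|a\|_*^2=\langle a,La\rangle+2\gamma^2\|a\|_-^2\ge\gamma^2\|a\|_-^2,
\end{equation}
with inner product $(\cdot,\cdot)_*$. By Eq.~(\ref{garding}) it is equivalent to $\|\cdot\|_+$. The constants in this equivalence are not needed.

\emph{Step 5: the shear is a small perturbation.}
We claim that
\begin{equation}
\label{shear}
\|\delta a\|_-\le\eta\|a\|_*,\qquad\eta=C\big(k^{-1/2}+k^2/m\big).
\end{equation}
Let $\chi=\chi_3$. The function $(1-\chi)\delta$ is bounded by $Cm$, and its derivative by $Cmk/r$. By Eq.~(\ref{cut}) and duality,
\[
\|(1-\chi)\delta a\|_-\le Cm\|a\|_-\le Ck^{-1/2}\|a\|_* .
\]
Since $|\delta|\le2mk(1+r^{-2})$, Eqs.~(\ref{loc}) and (\ref{gbound}) give $\|\chi\delta a\|_-\le C(k^2/m)\|\chi a\|_+$. It remains to show that $Y=\|\chi a\|_+$ is at most $C\|a\|_*$.

Write $a=pU+a_\perp$ with $a_\perp\perp U$. Then $|p|\le\|U\|_+\|a\|_-\le Ck\|a\|_*/\gamma$, while $\|U\|_*\le C\gamma/k$. Thus $\|a_\perp\|_*\le C\|a\|_*$. Equation~(\ref{morse}) and $\gamma\ge ck^2$ now give
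\begin{equation}
\label{aoverr}
k\|a/r\|\le\|a_\perp\|_*+Ck|p|\le C\|a\|_* .
\end{equation}
Let $f=\chi^2a$, so that $\|f\|_+\le2Y$. By Eq.~(\ref{cut}),
\[
Y^2=\mathrm{Re}\Big\{(f,a)_*-2\gamma^2\langle f,A^{-1}a\rangle+\langle f,Wa\rangle\Big\}+\|\chi'a\|^2 .
\]
Equations~(\ref{remote}) and (\ref{gamma}) give $\gamma\|f\|_-\le CY$ and $\|f\|_*\le CY$. The first two terms are therefore at most $CY\|a\|_*$. For the third we use $W\ge0$ and Eqs.~(\ref{Wbound}) and (\ref{remote}):
\[
|\langle f,Wa\rangle|\le Ckg^{-1/2}Y\big(\|a\|_*^2+12g\|a\|^2\big)^{1/2}\le CY\big(\|a\|_*+k\|a\|\big).
\]
Moreover, $\|a\|\le C\|a/r\|+Cg^{-1/2}Y$ and $\|\chi'a\|\le k\|a/r\|$. With Eq.~(\ref{aoverr}) we arrive at
\[
Y^2\le CY\|a\|_*+C\|a\|_*^2+Ckg^{-1/2}Y^2 .
\]
Since $k^2/g$ is small, $Y\le C\|a\|_*$. This proves Eq.~(\ref{shear}).

\emph{Step 6: the unstable eigenvalue.}
Set $\omega=2mk+i\gamma\zeta$ and eliminate $b$ from Eq.~(\ref{ab}):
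\begin{equation}
\label{pencil}
\big\{L+\gamma^2\zeta^2A^{-1}+i\gamma\zeta(A^{-1}\delta+\delta A^{-1})-\delta A^{-1}\delta\big\}a=0 .
\end{equation}
Let $Z\ge0$ be the bounded operator on $(\mathcal V,\|\cdot\|_*)$ that represents the form $\gamma^2\|a\|_-^2$. By the definition of $\gamma$, its norm is $1$. By Eq.~(\ref{morse}), $Z\le1/2$ on a subspace of codimension one. So $1$ is a simple eigenvalue of $Z$, and the rest of its spectrum lies in $[0,1/2]$. Equation~(\ref{pencil}) reads
\[
\{1-(2-\zeta^2)Z+\mathcal P(\zeta)\}a=0,\qquad\|\mathcal P(\zeta)\|\le2|\zeta|\eta+\eta^2,
\]
with $\mathcal P$ analytic in $\zeta$.

In the disc $|\zeta-1|\le1/4$ we have $\mathrm{Re}\,\zeta^2\ge1/2$. Hence $|1-(2-\zeta^2)y|\ge1/4$ for $0\le y\le1/2$. For small $\eta$ we can therefore eliminate the component of $a$ orthogonal to the top eigenvector of $Z$. What remains is an analytic scalar equation $\zeta^2-1+O(\eta)=0$. By Rouch\'e's theorem it has a root in the disc.

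This root gives $0\ne a\in\mathcal V$ and $b=A^{-1}(i\gamma\zeta-\delta)a\in\mathcal V$, which solve Eq.~(\ref{ab}) with $\mathrm{Im}\,\omega\ge3\gamma/4$. Equations~(\ref{gbound}) and (\ref{gamma}) now yield Eq.~(\ref{rate1}), and Theorem 1 is proved.

\section{\label{sec_smooth}Solitons in media with a smooth response}

For the response (\ref{smooth}) put $\varepsilon=(P|F'(0)|)^{-1/2}$. We measure $r$ in units of $\sqrt\varepsilon$ and $z$ in units of $\varepsilon$, and normalize $\|U\|=1$. Up to a constant, $-\theta$ becomes $V_\varepsilon*\rho$, where $*$ denotes convolution with respect to $d^2\vec r/2\pi$ and
\begin{equation}
V_\varepsilon(r)=\frac{F(0)-F(\varepsilon r^2)}{\varepsilon|F'(0)|}=r^2+\varepsilon J_\varepsilon(r).
\end{equation}
The assumptions on $F$ imply, for all $r$,
\begin{equation}
\label{Vbounds}
V_\varepsilon\ge c\min(r^2,\varepsilon^{-1}),\qquad|J_\varepsilon|\le Cr^4,\qquad|J_\varepsilon-\beta r^4|\le C\varepsilon r^6,\qquad\beta=\frac{F''(0)}{2F'(0)}\ne0 .
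\end{equation}
In this section constants may depend on $F$, $n$ and $m$, but not on $\varepsilon$.

Let $\Phi_{N,j}$ be the real normalized eigenfunction of $h_j+r^2$ with eigenvalue $2(N+1)$. This Laguerre-Gauss mode exists when $N-|j|$ is even and nonnegative. Fix $n,m\ge0$ and set $N=2n+m$ and $\Phi=\Phi_{N,m}$. Appendix~\ref{app_exist} shows that for all small $\varepsilon$ there is a soliton of charge $m$ with $n$ radial nodes such that
\begin{equation}
\label{family}
\|U-\Phi\|\to0\quad(\varepsilon\to0),\qquad\int e^rU^2r\,dr\le C .
\end{equation}
We call any such family an $(n,m)$ soliton.

\medskip
\noindent\textbf{Theorem 2.} \emph{For any response (\ref{smooth}) and any $(n,m)$ soliton, the following holds at all sufficiently large powers.}

\emph{(i) If $n=0$, the soliton is spectrally stable, whatever its charge.}

\emph{(ii) If $n\ge1$, the soliton is spectrally stable for $m>m_n$ and unstable for $m<m_n$, where}
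\begin{equation}
\label{law}
m_n=2n+1+\sqrt{8n(n+1)} .
\end{equation}

\emph{(iii) In the unstable case the only growing mode has $k=2$. In the units of Eq.~(\ref{NLS}), its growth rate satisfies}
\begin{equation}
\label{rate2}
\lim_{P\to\infty}\mathrm{Im}\,\omega=\left|\frac{F''(0)}{F'(0)}\right|\sqrt{4n(n+m+1)-(m-1)^2}.
\end{equation}
\medskip

The proof reduces Eq.~(\ref{BdG}) to resonant pairs of oscillator modes. Such reductions are familiar for weakly nonlinear trapped condensates \cite{Kapitula07}, and the anharmonic corrections to the profiles of nonlocal solitons were computed in Ref.~\cite{Ouyang06}.

\emph{Step 1: removing the quadratic interaction.}
Let $J^{(k)}$ be the action of convolution with $J_\varepsilon$ on the $k$th angular harmonic. Put $B_k=UJ^{(k)}U$ and
\begin{equation}
\mathcal L_k=\begin{pmatrix}H_{m+k}+\varepsilon B_k&\varepsilon B_k\\-\varepsilon B_k&-H_{m-k}-\varepsilon B_k\end{pmatrix}.
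\end{equation}
This operator differs from the one in Eq.~(\ref{BdG}) only by the coupling through the kernel $\mathrm{const}+|\vec r-\vec r\,'|^2$. That coupling vanishes for $k\ge2$.

For $k=0,1$, consider a solution of Eq.~(\ref{BdG}) with $\omega\ne0$. If $k=1$, the omitted term is proportional to $\langle rU,u+v\rangle$, the displacement of the beam center. The center of any beam moves uniformly, so $\omega^2\langle rU,u+v\rangle=0$ and the term vanishes. If $k=0$, conservation of power gives $\langle U,u+v\rangle=0$. The omitted term is then $p\,(U,-U)$ for some number $p$. Since $\mathcal L_0(U,-U)=0$, the vector $(u,v)-(p/\omega)(U,-U)$ is an eigenvector of $\mathcal L_0$ with eigenvalue $\omega$. It is nonzero, because $(U,-U)$ solves Eq.~(\ref{BdG}) with frequency zero. Thus every nonreal eigenvalue of Eq.~(\ref{BdG}) is an eigenvalue of $\mathcal L_k$.

Three eigenvalues are known exactly. We have just seen that $\mathcal L_0$ has the eigenvalue $0$. In addition, $\mathcal L_1$ has the eigenvalues $\pm2$, which describe rigid oscillations in a parabolic trap \cite{Dobson94}. Indeed, the $\mathcal L_k$ form the linearization about $\Psi=Ue^{im\phi}$ of
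\[
i\partial_z\psi=(-\Delta+r^2+\varepsilon J_\varepsilon*|\psi|^2+\mathrm{const})\psi .
\]
This linearization has the solutions $p(z)\partial_x\Psi+iq(z)x\Psi$ with $p'=-2q$ and $q'=2p$, and likewise in $y$.

\emph{Step 2: only finitely many resonances matter.}
By Eqs.~(\ref{Vbounds}) and (\ref{family}), the $B_k$ are Hilbert-Schmidt operators, bounded uniformly in $k$ and $\varepsilon$. The nonreal spectrum of $\mathcal L_k$ therefore consists of eigenvalues, and the same is true of Eq.~(\ref{BdG}). An eigenvector of $\mathcal L_k$ satisfies
\[
\omega(\|u\|^2-\|v\|^2)=\langle u,H_{m+k}u\rangle+\langle v,H_{m-k}v\rangle+\varepsilon\langle u+v,B_k(u+v)\rangle .
\]
The right side is real. For nonreal $\omega$ we may thus take $\|u\|=\|v\|=1$, and both sides vanish. Since $H_j\ge j^2/r^2+c\min(r^2,\varepsilon^{-1})-C$ (Appendix~\ref{app_exist}), the quantity $\langle u,H_{m+k}u\rangle$ is bounded. For small $\varepsilon$ this bounds both $k$ and $\omega=\langle u,H_{m+k}u\rangle+O(\varepsilon)$.

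As $\varepsilon\to0$, $H_j$ converges to $h_j+r^2-2(N+1)$ in the norm resolvent sense (Appendix~\ref{app_exist}). The limit of $\mathcal L_k$ is diagonal and self-adjoint. Its eigenvalues are $2\nu$, with $\nu\equiv k\pmod2$, and its eigenvectors are
\[
e_+=(\Phi_+,0),\qquad e_-=(0,\Phi_-),\qquad\Phi_\pm=\Phi_{N\pm\nu,\,m\pm k},
\]
whenever these modes exist. So we need to follow only finitely many eigenvalues, each simple or double. The spectrum of the real operator $\mathcal L_k$ is symmetric under complex conjugation. Hence the simple eigenvalues stay real. So do the double ones with $(k,\nu)=(0,0)$ and $(1,\pm1)$, since one member of each pair is exactly $2\nu$.

\emph{Step 3: splitting of the double eigenvalues.}
The angular harmonics of $|\vec r-\vec r\,'|^4$ are
\begin{equation}
\label{harm}
w_0=r^4+r'^4+4r^2r'^2,\quad w_1=-2rr'(r^2+r'^2),\quad w_2=r^2r'^2,\quad w_k=0\ \ (k\ge3).
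\end{equation}
The moments of $\Phi_{N,j}$ are
\begin{equation}
\label{moments}
\langle r^2\rangle=N+1,\qquad\langle r^4\rangle=\tfrac12\big[3(N+1)^2-j^2+1\big].
\end{equation}
By Eqs.~(\ref{Vbounds}) and (\ref{family}), $B_k$ converges in norm to the operator with kernel $\beta\Phi(r)w_k(r,r')\Phi(r')$. Also,
\[
H_j=h_j+r^2-2(N+1)+\varepsilon\beta\big(S-\langle\Phi,S\Phi\rangle\big)+o(\varepsilon)(1+r)^6,\qquad S=r^4+4(N+1)r^2,
\]
where the constant is fixed by $\langle H_m\Phi,U\rangle=0$.

Let $\Pi_\varepsilon$ be the spectral projection of $\mathcal L_k$ onto the two eigenvalues near $2\nu$. The vectors $\Pi_\varepsilon e_\pm$ span its range and converge to $e_\pm$. In the products $\langle e_\sigma,(\mathcal L_k-2\nu)\Pi_\varepsilon e_\tau\rangle$, $\sigma,\tau=\pm$, we let the operator act on the rapidly decaying $e_\sigma$. It follows that $\mathcal L_k$ has the matrix $2\nu+\varepsilon\beta M+o(\varepsilon)$ in this basis, where
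\begin{equation}
M=\begin{pmatrix}d_++X_{++}&X_{+-}\\-X_{+-}&-d_--X_{--}\end{pmatrix},
\end{equation}
\[
d_\pm=\langle\Phi_\pm,S\Phi_\pm\rangle-\langle\Phi,S\Phi\rangle,\qquad
X_{\sigma\tau}=\iint(\Phi\Phi_\sigma)(r)\,w_k(r,r')\,(\Phi\Phi_\tau)(r')\,rr'\,dr\,dr' .
\]
Equation~(\ref{moments}) gives $d_++d_-=3\nu^2-k^2$. The eigenvalues of $M$ are therefore $(\mathrm{tr}\,M\pm\sqrt D)/2$, with
\begin{equation}
\label{disc}
D=\big(3\nu^2-k^2+X_{++}+X_{--}\big)^2-4X_{+-}^2 .
\end{equation}
If $D>0$, the two eigenvalues of $\mathcal L_k$ have different real parts for small $\varepsilon$. They cannot be complex conjugates, so both are exactly real. If $D<0$, their imaginary parts are $\pm\varepsilon|\beta|\sqrt{-D}/2+o(\varepsilon)$.

\emph{Step 4: the sign of the discriminant.}
For $k\ge3$ we have $X=0$. The same holds for $k=1$ and $|\nu|\ge3$, because then $\langle\Phi_\pm,r\Phi\rangle=0$. In both cases $D=(3\nu^2-k^2)^2$, which is positive since $\sqrt3$ is irrational.

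In the remaining cases $k=0$ or $2$. Put $x_\pm=\langle\Phi_\pm,r^2\Phi\rangle$. Then $X_{\sigma\tau}=c_kx_\sigma x_\tau$ with $c_0=4$ and $c_2=1$; for $k=0$ we have used $\nu\ne0$, so that $\Phi_\pm\perp\Phi$. Thus
\[
D=\big[3\nu^2-k^2+c_k(x_+-x_-)^2\big]\big[3\nu^2-k^2+c_k(x_++x_-)^2\big].
\]
Here $\nu$ is even, so $D>0$ unless $\nu=0$.

Only the resonance $(k,\nu)=(2,0)$ is left. For $n=0$ the mode $\Phi_{N,m+2}$ does not exist, so this eigenvalue is simple. This proves (i).

For $n\ge1$ both modes exist. In terms of the circular annihilation operators $a_\pm$ of the oscillator, $re^{i\phi}=a_+^\dagger+a_-$, and $\Phi e^{im\phi}$ has occupation numbers $(n+m,n)$. The part of $r^2e^{2i\phi}$ that conserves $N$ is $2a_+^\dagger a_-$. Therefore
\[
x_+^2=4n(n+m+1),\qquad x_-^2=4(n+1)(n+m),
\]
and
\begin{equation}
D=(x_-^2-x_+^2)^2-8(x_+^2+x_-^2)+16=16\big[(m-1)^2-4n(n+m+1)\big].
\end{equation}
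As a polynomial in $m$, this has the root $m_n$ and one negative root, which proves (ii). Returning to the original units divides $\omega$ by $\varepsilon$ and gives Eq.~(\ref{rate2}). Theorem 2 is proved.

\section{\label{sec_discussion}Discussion}

The two proofs locate the difference between the responses. For a singular response, the self-attraction of a thin ring in the $k$th harmonic falls off no faster than $1/k$ relative to its kinetic energy [Eq.~(\ref{kerB})]. The growth rate is then at least of order $\sqrt k\,\Omega$, while the effect of the shear across the ring is of order $\Omega$. For a smooth response at high power, the harmonics $k\ge3$ do not couple at leading order [Eq.~(\ref{harm})], and the anharmonicity of the waveguide detunes all their resonances.

Theorem 2 also shows why the linear waveguide picture cannot decide stability. The limiting waveguide is parabolic, so its modes are resonant. Their frequencies grow like $\sqrt P$, but the quartic term of the response splits them by an amount that stays finite, and this splitting may be imaginary. According to Eq.~(\ref{law}), solitons with $n=1,2,3,4$ nodes are stable at high power for $m\ge8,12,17,22$, and unstable for $m\le6,11,16,21$, respectively. These thresholds are the same for all smooth responses.

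For the Gaussian model the prefactor in Eq.~(\ref{rate2}) is $1/2$. The growth rate of the $(1,0)$ soliton thus tends to $\sqrt7/2$, which explains the persistent quadrupolar instability found in Ref.~\cite{Maucher13}. The rate of the double-ring vortex $(1,1)$ tends to $\sqrt3$. To leading order the growing mode lies in the same oscillator level as the soliton. This is consistent with simulations in which such beams change shape but remain trapped \cite{Buccoliero07,Maucher13}.

Our results have the following limits. We have not evaluated $K$, and the proof does not reach the threshold $m=3$ suggested by the computations of Refs.~\cite{Kartashov07,Kartashov09}. Theorem 1 concerns least-energy vortices and purely focusing responses. Simulations indicate that a sign condition is needed, since a defocusing component can stabilize higher charges \cite{Skupin06,Kartashov09}. In Theorem 2 the required power depends on $n$, $m$ and $F$, and we have not estimated it. The sparse cases $m=m_n$, namely $(n,m)=(1,7),(8,41),(49,239),\dots$, are not decided at this order. Spectral stability does not exclude a slow nonlinear instability \cite{Cuccagna16}. Finally, we have not treated dipoles or azimuthons.

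\section{Conclusions}

We have turned the numerically observed dependence of vortex stability on the nonlocal response into two theorems. In thermal media, in dipolar condensates with $\alpha\ge0$, and in every positive mixture of such responses, no degree of nonlocality stabilizes least-energy vortices above one universal charge. In media with a smooth response, single-ring vortices of any charge become spectrally stable at high power. Solitons with $n\ge1$ radial nodes do so when their charge exceeds $2n+1+\sqrt{8n(n+1)}$, and below this value they keep a finite growth rate in the limit of infinite power.

\appendix

\section{\label{app_kernel}Estimates for the singular kernels}

We prove Eqs.~(\ref{kerA}) and (\ref{kerB}) for $k\ge20$. After squaring, both sides are linear in $(\alpha,\mu)$, and the inequalities are obvious for the local term. By scaling it suffices to treat $G_j=(h_j+1)^{-1}$.

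Let $y_j=G_j\sigma$, and let $\chi$ be a real cutoff. The Cauchy-Schwarz inequality and an integration by parts give, for any real $\tau$,
\begin{equation}
\label{dual}
[\tau]_l^2\ge\frac{\langle\chi y_j,\tau\rangle^2}{\langle\chi y_j,(h_l+1)\chi y_j\rangle}
=\frac{\langle\chi y_j,\tau\rangle^2}{\langle\chi^2y_j,\sigma\rangle+\|\chi'y_j\|^2+(l^2-j^2)\|\chi y_j/r\|^2}.
\end{equation}
Put $I=[\sigma]_0^2$ and $Q=Q(\sigma)=\|y_0\|^2\le I$. We first show that
\begin{equation}
\label{point}
y_0(r)^2\,Q\le CI^2\qquad(r\ge r_1/2).
\end{equation}
If $r_1\ge1$, the Cauchy-Schwarz inequality for the kernel of $G_0$ gives $y_0(r)^2\le\mathfrak I_0(r)\mathfrak K_0(r)I\le CI$, which suffices. If $r_1<1$, let $p=\int\sigma r\,dr$. The explicit kernel and $\sigma\ge0$ give
\[
I\ge\mathfrak K_0(r_1)p^2,\qquad y_0(r)\le\mathfrak I_0(1)\mathfrak K_0(r_1/2)\,p\le C\mathfrak K_0(r_1)\,p .
\]
The Hankel transform of $\sigma$ is bounded by $p$, so $Q\le p^2\int_0^\infty(1+\xi^2)^{-2}\xi\,d\xi=p^2/2$. Equation~(\ref{point}) follows.

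For Eq.~(\ref{kerA}), let $\chi$ fall from $1$ at $r\le r_1$ to $0$ at $r\ge e^{1/k}r_1$, linearly in $\ln r$, and take $\tau=\sigma-\tilde\sigma$. With $j=l=0$, Eq.~(\ref{point}) and $\|\chi'\|^2=k$ give
\[
[\tau]_0^2\ge\frac{I^2}{I+CkI^2/Q}\ge\frac{cQ}{k}.
\]
With $j=l=k$ we have $\|\chi'y_k\|^2\le k^2\|y_k/r\|^2\le[\sigma]_k^2$, and so $[\tau]_0^2\ge[\tau]_k^2\ge[\sigma]_k^2/2$. Together these prove Eq.~(\ref{kerA}).

For Eq.~(\ref{kerB}), let $\chi=1$ on $[e^{-8/k}r_1,r_1]$, and let it fall to zero over a distance $1/k$ in $\ln r$ on each side. It is supported in $r\ge r_1/2$, and $\|\chi'\|^2+k^2\|\chi/r\|^2\le Ck$. Equation~(\ref{dual}) with $\tau=\sigma$, $j=0$ and $l=k$ gives $[\sigma]_k^2\ge I^2/(I+CkI^2/Q)\ge cQ/k$, as required.

\section{\label{app_exist}Existence of the solitons}

\emph{Singular response.}
Let $\alpha=0$. The response function is then square integrable. By the Young and Gagliardo-Nirenberg inequalities, the interaction energy is continuous on $L^{8/3}(\mathbb R^2)$ and bounded by a constant times $P^{3/2}\|\nabla\psi\|_{L^2}$. Minimizing sequences are thus bounded in $\mathcal V$, which embeds compactly in $L^{8/3}$ by radial symmetry.

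For large $P$ the infimum of $E$ is negative. A weak limit $U$ of a minimizing sequence then has $E(U)\le\inf E<0$. It carries the full power, because $E(tU)<E(U)$ for $t>1$. The function $|U|$ is also a minimizer, and it is positive for $r>0$ by uniqueness for the radial differential equation. For $\alpha>0$, Theorem 1 applies whenever the minimum is attained.

\emph{Smooth response.}
Let $\mathcal C$ be the convex, weakly compact set of radial probability measures $\rho\,r\,dr$ with $\int e^r\rho\,r\,dr\le1+\int e^r\Phi^2r\,dr$. For $\rho\in\mathcal C$, consider the potential $q_\varepsilon=r^2+\varepsilon J_\varepsilon*\rho$, which differs from $V_\varepsilon*\rho$ by a bounded constant. Half of the mass of $\rho$ lies in a fixed disc, so Eq.~(\ref{Vbounds}) gives
\begin{equation}
\label{qbounds}
q_\varepsilon\ge c\min(r^2,\varepsilon^{-1})-C,\qquad|q_\varepsilon-r^2|\le C\varepsilon(1+r)^4,
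\end{equation}
uniformly on $\mathcal C$.

By the second bound, $h_j+q_\varepsilon$ converges to $h_j+r^2$ in the strong resolvent sense. By the first, every normalized sequence of bounded energy with $\varepsilon\to0$ is precompact in $L^2$. Hence the resolvents converge in norm, uniformly on $\mathcal C$. In particular, the normalized eigenfunction $f$ of $h_m+q_\varepsilon$ with $n$ nodes exists for small $\varepsilon$. With a suitable sign it tends to $\Phi$, and its simple eigenvalue $E_\varepsilon$ tends to $2(N+1)$.

Testing the eigenvalue equation against $e^{2r}f$, with the weight first truncated, gives the Agmon inequality \cite{Agmon82}
\[
\int(q_\varepsilon-E_\varepsilon-1)e^{2r}f^2r\,dr\le0 .
\]
For small $\varepsilon$ the bracket exceeds $1$ outside a fixed disc, so $\int e^{2r}f^2r\,dr\le C$. It follows that $\int e^rf^2r\,dr\to\int e^r\Phi^2r\,dr$, and the map $\rho\mapsto f^2$ sends $\mathcal C$ into itself.

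This map is continuous at fixed $\varepsilon$, because weak convergence of $\rho$ implies uniform convergence of $V_\varepsilon*\rho$. The Schauder-Tychonoff theorem gives a fixed point, which is a soliton satisfying Eq.~(\ref{family}). Finally, Eq.~(\ref{qbounds}) and its consequences use only a uniform exponential moment of $\rho$. They therefore hold for every $(n,m)$ soliton, as required in Sec.~\ref{sec_smooth}.

\end{document}
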